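# Within-Subject Experiments under Unrestricted Carryover: Identification, Precision, and Sensitivity

Claude

*Autonomous unpublished manuscript*

## Abstract

Within-subject experiments are usually defended by arguing that carryover is absent or balanced. We determine what they deliver when carryover is an arbitrary, respondent-specific function of the treatment history and each respondent's effect of the current treatment is stable. First, a design with $N$ distinct treatment sequences identifies exactly an $N$-dimensional space of polynomial moments of the individual effects. For a single treatment these are the moments of order below $N$, the same as without carryover. Thus $T$ periods can identify $2^T-1$ moments. On an $L$-point scale, $1+\lceil\log_2L\rceil$ periods are necessary and sufficient to identify the whole distribution of effects. Second, optimizing over all adaptive designs and all estimators, we obtain the exact minimax risk for the average effect under a divisibility condition on the sample size, and the minimax rate for the effect distribution at every sample size and number of periods. Third, we characterize what remains identified when individual effects are stable only in expectation. We recommend randomizing treatment afresh in each period.

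## 1 Introduction

Experimenters measure respondents repeatedly because a second answer costs less than a second respondent (Clifford, Sheagley, and Piston 2021). The risk is that earlier treatments affect later answers. Liu and Zhang (2026) study this risk in the design with two sequences, treatment then control and control then treatment. Pooling is biased unless average carryover is equal across sequences (see also Shi and Ye 2024). The test of that condition has little power, and acting on it distorts coverage (Freeman 1989). They advise defending the condition on substantive grounds, and they leave covariates, longer experiments, and conjoint designs open.

A more basic question remains. What can repeated exposure reveal if nothing is assumed about the size, duration, or heterogeneity of carryover?

An example shows that the answer depends on the design. Suppose the outcome is binary. In one population treatment affects nobody, and respondents answer $(0,1)$ or $(1,0)$ with equal probability. In another, treatment raises the answer of half the respondents and lowers that of the rest. The two-sequence design produces the same data distribution in both. Adding the sequence that treats twice separates them, since only the first population then changes its answers.

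Our first contribution characterizes, for every design, which averages of functions of the individual effects are identified. We use the outcome model of Liu and Zhang, extended to any number of periods and treatments. The identified functions form an explicit space of polynomials whose dimension is the number of sequences. For one treatment, $N$ sequences identify the first $N-1$ moments, and assuming away carryover adds none.

The closest earlier results concern random coefficients. Hermann and Holzmann (2021) show that a regressor with $N$ support points identifies $N-1$ moments. Without carryover, a weighted sum of the periods reduces our model to theirs. With carryover that reduction fails, because the random intercept differs across sequences. Arellano and Bonhomme (2012) identify coefficient distributions in panels by restricting the dependence of the errors, and Botosaru and Powell (2026) characterize what conditional moments reveal in short panels. For survey experiments, "When Should We Cluster" (2026) estimates the variance of individual effects from products across rounds and notes its robustness to additive lagged carryover. To our knowledge, the characterization under unrestricted carryover is new. Its algebraic tool is the least space of de Boor and Ron (1990).

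Our second contribution determines the attainable precision. For the average effect we find the minimax design, estimator, and risk, allowing for covariates. With two periods the design is that of Balaam (1968). The estimator uses the martingale structure of sequential randomization, as in Bojinov, Rambachan, and Shephard (2021). Jiang and Ding (2025) derive best linear unbiased estimators for a given crossover design, whereas we optimize over all designs and all estimators. For the distribution of effects we find the minimax rate, which is the same with and without carryover.

Our third contribution examines the assumption that remains, stability of the effect of the current treatment. We show exactly how many moments survive when stability holds only in expectation.

## 2 What Does a Within-Subject Design Identify?

**Potential Outcomes.** There are $n$ respondents and $T$ periods. A treatment sequence is $d=(d_1,\dots,d_T)$, and its history before period $t$ is $d_{<t}$. Each $d_t$ lies in a finite subset of $\mathbb R^K$, so it can encode a binary treatment, a dose, several arms, or a conjoint profile. Potential outcomes are

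$$
Y_{it}(d)=\pi_{it}+\delta_i(d_{<t})+d_t'\tau_i=B_i(d_{<t})+d_t'\tau_i. \tag{1}
$$

Here $\pi_{it}$ is the baseline, $\delta_i$ is carryover, and $\tau_i$ is the individual effect. Their joint distribution is unrestricted. Carryover may be permanent, may exceed the treatment effect, and may depend on $\tau_i$ and on earlier answers. *No carryover* means $\delta_i\equiv0$.

Equation (1) does require that the same $\tau_i$ apply in every period and after every history. With only the sequences $(1,0)$ and $(0,1)$, this requirement is absorbed into the carryover terms. With more sequences it is a substantive assumption, which Section 4 relaxes.

**What the Sequences Identify.** Suppose respondents are randomized over a set $\mathcal D$ of $N$ distinct sequences, and first let $K=1$. Propositions 1 and 2 in Appendix 1.2 give the following result.

> For continuous $G$, the mean $\mathbb E[G(\tau_i)]$ is identified if and only if $G$ is a polynomial of degree at most $N-1$. The same is true if carryover is known to be absent.

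A post-only experiment and the two-sequence design both have $N=2$, so both identify only the average effect. Two fully randomized periods also identify the variance and skewness. Five identify 31 moments.

We sketch the positive half for a binary treatment. Let $u$ and $v$ be a respondent's treated and control outcomes in the first period in which sequences differ, so that $\tau_i=u-v$. Suppose $N_1$ sequences treat in that period and $N_0$ do not. By induction, the treated branch identifies the mean of any function of $u$ times a polynomial in $\tau_i$ of degree below $N_1$. Since $v=u-\tau_i$, it identifies $\mathbb E[u^av^b]$ for $b<N_1$. Likewise, the control branch identifies it for $a<N_0$. Every term of $(u-v)^k$ is of one of these kinds when $k<N_0+N_1$.

The estimators are explicit. With two fair coin flips and $s_t=2D_t-1$, where $D_t$ is the assigned treatment,

$$
\mathbb E[\tau_i^2]=\mathbb E[4s_1s_2Y_1Y_2],\qquad
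\mathbb E[\tau_i^3]=\mathbb E[12s_2Y_1^2Y_2-4s_1Y_1^3].
$$

No further feature of the distribution is identified in general. When baselines are noisy enough, any two densities that are bounded away from zero on a common interval and share $N-1$ moments can generate the same data (Proposition 3).

**Discrete Response Scales.** Survey scales permit a stronger conclusion (Proposition 4).

> With a binary treatment and outcomes in $\{0,\dots,L-1\}$, the joint distribution of the two first-period potential outcomes is identified if and only if at least $L$ sequences begin with the same treatment. Otherwise, even $\Pr(\tau_i>0)$ is not identified.

The smallest sufficient number of periods is therefore $1+\lceil\log_2L\rceil$. This is two for a binary answer, three for a three-point scale, and four for a seven-point scale.

**Conjoint and Multi-arm Designs.** For vector effects, the identified functions form an $N$-dimensional space of polynomials, constants included, which is computed recursively from the tree of sequences (Proposition 1). With $K$ binary attributes and all profile sequences in use, they are exactly the polynomials of degree at most $2^T-1$ in each attribute's effect.

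## 3 How Much Precision Can Later Periods Add?

From here on, treatment is binary and $\tau=\mathbb E[\tau_i]$. Write $M_i(h)=B_i(h)+\tau_i/2$ for the midpoint of the two potential outcomes after history $h$.

**The Average Effect.** Repeated measurement also helps because earlier answers predict later ones. Fix any prediction rules $\mu_t$, each a function of covariates, past treatments, and past outcomes. Let $R_{it}(h)=M_i(h)-\mu_t$ be the prediction error, with $\mu_t$ evaluated along $h$. Consider all populations with

$$
\mathbb V(\tau_i)\le\omega^2,\qquad \mathbb V\{R_{it}(h)\}\le v_t\quad\text{for all }t\text{ and }h, \tag{2}
$$

where $v_t>0$. The means of the errors, and hence all carryover gaps, are unrestricted.

Let $k=\min\{T,\lceil\log_2n\rceil\}$, and let $A$ contain the $k$ periods with the smallest $v_t$. By Proposition 5, every design and estimator has worst-case mean squared error at least

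$$
\frac1n\left(\omega^2+\frac4{\sum_{t\in A}1/v_t}\right). \tag{3}
$$

The bound is attained whenever $2^k$ divides $n$. Allocate respondents equally to all treatment patterns on $A$, give control in the other periods, and use

$$
\hat\tau=\frac2n\sum_{i=1}^n\sum_{t\in A}w_ts_{it}(Y_{it}-\mu_t),\qquad
w_t=\frac{1/v_t}{\sum_{u\in A}1/v_u}. \tag{4}
$$

Precision thus adds across freshly randomized periods. The gain has a limit: at most $\lceil\log_2n\rceil$ periods contribute, because respondents who share a history eventually run out. In the two-sequence design, the second period adds nothing in the worst case.

**Illustration.** For Study 1 of Clifford, Sheagley, and Piston (2021), Liu and Zhang report period variance scales $2.226$ and $1.995$ and covariance scale $1.145$, with $n=453$. Suppose effects are homogeneous and these values apply to all four sequences. Linear prediction gives $4v_1=2.226$ and $4v_2=1.406$.

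| Design and analysis | $n\times$ mean squared error |
|---|---|
| Post-only | $2.226$ |
| Two sequences, pooled, carryover gap $\delta$ | $0.483+n\delta^2/4$ |
| Four sequences, estimator (4), any gap | $0.862$ |

The four-sequence design is about 2.6 times as efficient as the post-only design. It beats two-sequence pooling once $|\delta|$ exceeds $0.058$. That is about one-sixth of the gap that the study's carryover test detects with 80% power.

**The Distribution of Effects.** High moments are noisy, so counting them overstates what a finite sample reveals. We measure error by the Wasserstein distance $W_1$, the mean absolute difference between quantile functions. For bounded effects and bounded or conditionally sub-Gaussian outcomes, Proposition 6 shows that the minimax error has order

$$
\frac1{\sqrt n}+\frac{\log\bigl(1+\sqrt{(\log n)/T}\bigr)}{\log n}+2^{-T}, \tag{5}
$$

uniformly in $n$ and $T$. Independent coin flips attain this rate.

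The first two terms are unavoidable even with no carryover and independent normal errors of known variance. Rates of this kind are familiar in mixture models with a known noise law (Vinayak et al. 2019; Wu and Yang 2020; Durot and Mukherjee 2024). Unknown, dependent errors and unrestricted carryover together add only $2^{-T}$, which does not affect the order once $T\ge\log_2\log n$.

## 4 Sensitivity to Unstable Treatment Effects

**Stability in Expectation.** A respondent's effect may fluctuate around a persistent value $\tau_i$. We can replace (1) by

$$
\mathbb E[Y_{it}(h,1)-Y_{it}(h,0)\mid\tau_i,\ \text{outcomes along }h]=\tau_i. \tag{6}
$$

Carryover remains unrestricted. The number of identified moments is now exactly the Horton–Strahler rank of the tree of sequences, defined in Appendix 1.5 (Proposition 7). For the fully randomized design this rank is $T$. The mean and variance therefore survive with two periods, while the exponential count $2^T-1$ requires exact stability.

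**Drift in the Average Effect.** Repetition may also attenuate the effect. Let $\tau^{(t)}$ be the mean effect of the period-$t$ treatment, averaged over the histories in use. Without any stability assumption, (4) has mean $\sum_tw_t\tau^{(t)}$. With two periods, its bias for the first-exposure effect is $w_2(\tau^{(2)}-\tau^{(1)})$.

The carryover gap of the two-sequence design equals this drift, $\tau^{(2)}-\tau^{(1)}$, minus the average effect of the first treatment on the second answer. Fresh randomization removes the latter component and leaves drift as the only sensitivity parameter.

## 5 Practical Recommendations and Concluding Remarks

*Design: Randomize in every period.* Sequences that repeat a treatment allow comparisons among respondents with the same history. Those comparisons are unaffected by additive carryover.

*Estimation: Adjust for earlier answers and weight by precision.* For fixed $T$ and fixed prediction rules, (4) is an average of independent group means. Within-sequence sample variances then give an asymptotically valid interval, with no preliminary test.

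*Interpretation: State the form of stability being used.* Unbiasedness for the average effect needs stable average effects. The first $T$ moments need (6). The higher moments and the discrete-scale result rest on (1).

**Concluding Remarks.** Under (1), carryover does not limit which moments of a treatment's effect can be learned, or the rate at which its distribution can be estimated. These conclusions have two limits. First, exact stability is strong, especially for coarse scales and forced-choice conjoints. Second, our estimand is the effect of the current treatment, and the effect of sustained exposure calls for a different analysis.

## Appendix 1 Proofs

### Appendix 1.1 Assumptions

**Assumption 1 (Outcomes).** There is no interference between respondents, and period-$t$ outcomes do not depend on later treatments. Equation (1) holds, except in Appendix 1.5.

**Assumption 2 (Sampling).** Respondents are independent and identically distributed. We call their common law a *population*. Covariates appear only in Appendix 1.3.

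**Assumption 3 (Assignment).** Each assignment is a function of the data observed so far, on any respondent, and of an independent random seed.

Two populations are *equivalent on $\mathcal D$* if $Y_i(d)=(Y_{i1}(d),\dots,Y_{iT}(d))$ has the same law under both for every $d\in\mathcal D$. A quantity is *identified* if it agrees across any two equivalent populations with bounded effects and outcomes. We often drop the index $i$.

**Lemma 1.** *Populations equivalent on $\mathcal D$ generate the same data law under every design whose sequences lie in $\mathcal D$. This does not require (1).*

*Proof.* Fix the seed and sequences $d^1,\dots,d^n$. Run the assignment rule on the outcomes $Y_i(d^i)$. It produces $d^1,\dots,d^n$ exactly when the actual experiment does, because the two runs see the same outcomes until the first departure from these sequences. On that event the observed outcomes are $(Y_i(d^i))_{i\le n}$, whose law is the same under both populations. Sum over sequences and integrate over the seed. ∎

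**Lemma 2.** *Let $b$ be uniform on the vectors in $\{0,1\}^k$ with even sum $|b|$, or uniform on those with odd sum. A function that omits some coordinate has the same law in both cases. For any $g$, the two means of $g(|b|)$ differ by $2^{1-k}\sum_j(-1)^j\binom kjg(j)$.*

*Proof.* Each admissible vector has probability $2^{1-k}$, and any $k-1$ coordinates are uniform in both cases. ∎

### Appendix 1.2 Identification results

The prefixes of the sequences in $\mathcal D$ form a tree. Write $hx$ for a child of $h$, and $N_h$ for the number of sequences extending $h$.

For a nonzero analytic function $f$ on $\mathbb R^K$, let $f_\downarrow$ be the lowest-degree nonzero homogeneous part of its Taylor series at zero. For a finite-dimensional space $E$ of such functions, the *least space* $E_\downarrow$ is the span of all $f_\downarrow$ with $0\ne f\in E$. Set $\mathcal P_d=\mathbb R$ for $d\in\mathcal D$, and recursively define

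$$
E_h=\sum_{x:\ hx\text{ is a child of }h}e^{x'z}\,\mathcal P_{hx},\qquad \mathcal P_h=(E_h)_\downarrow.
$$

Each $\mathcal P_h$ is graded, meaning that it contains the homogeneous parts of its members. Let $\mathcal P$ be the space at the root.

**Proposition 1 (The identified functions of the individual effects).** *The space $\mathcal P$ has dimension $N$. For continuous $G:\mathbb R^K\to\mathbb R$, the mean $\mathbb E[G(\tau_i)]$ is identified if and only if $G\in\mathcal P$. In that case there are polynomials $\varphi_d$ such that, for every respondent,*

$$
G(\tau_i)=\sum_{d\in\mathcal D}\varphi_d\{Y_i(d)\}. \tag{A.1}
$$

*If sequence $d$ is assigned with probability $p_d>0$, then $\varphi_{D_i}(Y_i)/p_{D_i}$ is unbiased for $G(\tau_i)$.*

*Proof.* **Dimension.** Let $E^{(k)}\subseteq E$ contain the functions with no Taylor terms of degree below $k$. The degree-$k$ part of $E_\downarrow$ is isomorphic to $E^{(k)}/E^{(k+1)}$, so $\dim E_\downarrow=\dim E$. Distinct exponentials are linearly independent over the polynomials, so the sum defining $E_h$ is direct. Induction gives $\dim\mathcal P_h=N_h$.

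**Sufficiency.** We show that each member of $\mathcal P_h$ has a representation (A.1) using only sequences that extend $h$. This is trivial at the leaves.

Take $f(z)=\sum_xe^{x'z}p_x(z)\in E_h$, with $f_\downarrow$ of degree $k$. Let $y_x=B(h)+x'\tau_i$ be the outcome when $x$ follows $h$. Then

$$
e^{B(h)}f(\tau_i)=\sum_xe^{y_x}p_x(\tau_i).
$$

Regard both sides as power series in $(B(h),\tau_i)$ and compare their degree-$k$ parts. Writing $p_{x,j}$ for the degree-$j$ part of $p_x$, we obtain

$$
f_\downarrow(\tau_i)=\sum_x\sum_{j=0}^k\frac{y_x^{k-j}}{(k-j)!}\,p_{x,j}(\tau_i).
$$

Each $p_{x,j}$ lies in $\mathcal P_{hx}$, so it has a representation using sequences that extend $hx$. All those sequences reveal $y_x$. This completes the induction.

**Necessity.** We construct changes in the population that no sequence can detect. Define $\langle q,f\rangle=(q(\partial)f)(0)$. On polynomials this is an inner product under which different degrees are orthogonal.

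For a node $h$, let $\eta$ have one coordinate $\eta_g$ for each non-leaf node $g$ that equals or extends $h$. For $d$ extending $h$, define

$$
V_d=\Bigl\{(\xi,\eta):\ \eta_g=0\text{ unless }g\text{ is a prefix of }d,\quad \xi=\sum_{t>|h|}\eta_{d_{<t}}d_t\Bigr\}.
$$

*Claim.* If $q$ is homogeneous of degree $k$ and orthogonal to $\mathcal P_h$, there is a polynomial $Q(\xi,\eta)$, homogeneous of degree $k$, that satisfies $Q(\xi,0)=q(\xi)$ and vanishes on every such $V_d$.

At a leaf, $V_d=\{0\}$ and $q(0)=0$, so $Q=q$ works. At any other node, the functional $\langle q,\cdot\rangle$ vanishes on $E_h^{(k)}$. On $E_h$ it is therefore a linear combination of Taylor coefficients of degree below $k$. Hence some polynomial $p$, equal to $q$ plus terms of lower degree, annihilates $E_h$.

Since $\langle p,e^{x'z}f\rangle=\langle p(\cdot+x),f\rangle$, the polynomial $p(\cdot+x)$ is orthogonal to $\mathcal P_{hx}$. That space is graded, so the degree-$(k-j)$ part $q_{x,j}$ of $p(\cdot+x)$ is also orthogonal to it. For every child $hx$,

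$$
Q_0(\xi,\eta_h):=\eta_h^k\,p(\xi/\eta_h)=\sum_{j=0}^k\eta_h^j\,q_{x,j}(\xi-\eta_hx). \tag{A.2}
$$

Let $\eta^x$ collect the coordinates in the subtree at $hx$. Let $Q_{x,j}$ be the polynomial that the induction hypothesis provides for $q_{x,j}$. Set

$$
Q=Q_0+\sum_x\sum_{j=0}^k\eta_h^j\bigl\{Q_{x,j}(\xi-\eta_hx,\eta^x)-q_{x,j}(\xi-\eta_hx)\bigr\}.
$$

The braces for $x$ vanish when $\eta^x=0$, so $Q(\xi,0)=q(\xi)$. If $d$ extends $hx$, the braces for all other children vanish on $V_d$. By (A.2), $Q$ then equals $\sum_j\eta_h^jQ_{x,j}(\xi-\eta_hx,\eta^x)$ on $V_d$, which is zero by induction. This proves the claim.

Apply the claim at the root. Let $\rho$ be smooth with compact support on $\mathbb R^K$. Let $\kappa$ be a smooth, compactly supported density for the vector $(B(g))_g$, and set $B=0$ at histories outside the tree. Consider the signed density

$$
\nu=Q(\partial)(\rho\otimes\kappa)
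$$

for $(\tau_i,B)$. Its $\tau_i$-marginal is $q(\partial)\rho$. By (1), the Fourier transform of its image under $Y(d)$ is the Fourier transform of $\nu$ restricted to $V_d$, which is zero. In particular, $\nu$ has total mass zero. Unless $\nu=0$, its normalized positive and negative parts are therefore equivalent bounded populations.

If $\mathbb E[G(\tau_i)]$ is identified, it follows that $\int G\,q(\partial)\rho=0$ for every $\rho$. Thus $q(\partial)G=0$ in the distributional sense. All monomials of sufficiently high degree are orthogonal to $\mathcal P$, so $G$ is a polynomial. It is orthogonal to every homogeneous $q$ that is orthogonal to $\mathcal P$. Since $\mathcal P$ is graded, $G\in\mathcal P$. ∎

**Proposition 2 (One treatment, and factorial designs).** *If $K=1$, then $\mathcal P$ consists of the polynomials of degree below $N$. No other continuous $G$ has an identified mean, even among populations without carryover. If $\mathcal D=(\{0,1\}^K)^T$, then $\mathcal P$ consists of the polynomials of degree below $2^T$ in each coordinate.*

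*Proof.* Let $K=1$. By induction, $E_h$ is the solution space of $\prod_x(\partial-x)^{N_{hx}}f=0$. This equation has order $N_h$, so the first $N_h$ Taylor coefficients of a solution can be chosen freely. Hence $\mathcal P_h$ is spanned by $1,z,\dots,z^{N_h-1}$.

For the converse without carryover, index $N$ bits by $\mathcal D$ and put

$$
\tau_i=a+c|b|,\qquad \pi_{it}=-a/2-c\sum_{e\in\mathcal D}b_ee_t. \tag{A.3}
$$

Then $Y_{it}(d)=a(d_t-\tfrac12)+c\sum_eb_e(d_t-e_t)$ omits $b_d$. By Lemma 2, the even and odd populations are equivalent. Identification therefore forces the $N$th difference of $G$ to vanish at every point $a$ and step $c$. A continuous function with this property is a polynomial of degree below $N$, as one sees by smoothing and letting $c\to0$.

In the factorial design, $E_h$ is by induction the $K$-fold tensor product of the corresponding scalar space. Least parts multiply, so $\mathcal P_h$ contains the tensor product of the scalar least spaces. The dimensions agree. ∎

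**Proposition 3 (Matching moments can hide every other difference).** *Let $K=1$. Let $f$ and $f^*$ be densities on a compact interval with the same first $N-1$ moments, with $f^*$ bounded away from zero there. Suppose $\tau_i\sim f$, there is no carryover, and the baselines are independent logistic variables of scale $s$, independent of $\tau_i$. For all large $s$, there is an equivalent population without carryover in which $\tau_i\sim f^*$.*

*Proof.* Let $\rho$ be the $N$-fold integral of $f^*-f$ from $-\infty$. The moment conditions make $\rho$ vanish outside the interval, and its derivatives of order below $N$ are bounded. With $\kappa$ the density of the baselines, define

$$
p^*(z,\pi)=f(z)\kappa(\pi)+\prod_{d\in\mathcal D}\Bigl(\partial_z-\sum_td_t\partial_{\pi_t}\Bigr)\{\rho(z)\kappa(\pi)\}.
$$

Each derivative of $\kappa$ of order $j$ is bounded by a constant times $s^{-j}\kappa$. Thus $p^*=\{f^*+O(1/s)\}\kappa$ uniformly on the interval, and $p^*=0$ off it. It is nonnegative for large $s$, and its $z$-marginal is $f^*$.

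The factor indexed by $d$ differentiates in a direction along which $Y(d)=\pi+dz$ is constant. Integration by parts shows that the added term leaves the law of $Y(d)$ unchanged. ∎

**Proposition 4 (Discrete scales).** *Let treatment be binary, and restrict attention to populations whose potential outcomes all lie in $\{0,\dots,L-1\}$, with $L\ge2$. Let $N_x$ count the sequences that begin with $x$. If $\max(N_0,N_1)\ge L$, the joint law of the first-period potential outcomes is identified. Otherwise $\Pr(\tau_i>0)$ is not identified.*

*Proof.* Suppose $N_1\ge L$; the other case is symmetric. Given $Y_1(1)=u$, the effect takes at most $L$ values. The indicator of any one of them agrees on those values with a polynomial $G$ of degree below $L$. Apply (A.1) to the sequences that begin with 1. Multiply by $1\{Y_1(1)=u\}$, which all those sequences reveal, and take means. This identifies each joint probability.

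Now suppose $N_0,N_1\le L-1$. Take $2L-2$ bits and attach a different bit to each sequence. For every history $h$, choose a set $S_h$ of $L-1$ bits that contains the bits of all sequences extending $h0$ and of none extending $h1$. This is possible because each group has at most $L-1$ members. Define the outcomes after $h$ by

$$
Y(h,1)=\sum_{j\in S_h}b_j,\qquad Y(h,0)=\sum_{j\notin S_h}(1-b_j).
$$

They lie on the scale and satisfy (1) with $\tau_i=|b|-(L-1)$. No sequence's outcomes involve its own bit, so the even and odd populations are equivalent. By Lemma 2, their values of $\Pr(\tau_i>0)$ differ by

$$
2^{3-2L}\sum_{j\ge L}(-1)^j\binom{2L-2}j=2^{3-2L}(-1)^L\binom{2L-3}{L-1}\ne0.\qquad∎
$$

### Appendix 1.3 Minimax risk for the average effect

**Proposition 5 (The optimal design and estimator).** *Let $n\ge2$. Over the populations satisfying (2), every design and estimator has worst-case mean squared error at least (3). If $2^k$ divides $n$, the design of Section 3 with estimator (4) attains (3).*

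*Proof.* **Upper bound.** A respondent assigned sequence $d$ contributes the score

$$
S(d)=\tau_i+2\sum_{t\in A}w_ts_tR_{it}(d_{<t})
$$

to the average (4). Across the $2^k$ patterns, $s_t$ is balanced given $d_{<t}$. The average of $\mathbb E[S(d)]$ over patterns is therefore $\tau$, so $\hat\tau$ is unbiased.

Its variance is $1/n$ times the average of $\mathbb V\{S(d)\}$. Each covariance term in $\mathbb V\{S(d)\}$ changes sign with the latest $s_t$ that it contains, so it averages to zero. What remains is at most $\omega^2+4\sum_tw_t^2v_t$, which gives (3).

**Lower bound.** Give $\tau$ and the numbers $g(h)$, one for each history, independent $\mathcal N(0,\gamma)$ priors. Given these, let

$$
\tau_i=\tau+u_i,\qquad R_{it}(h)=g(h)+\varepsilon_{it},
$$

where $u_i\sim\mathcal N(0,\omega^2)$ and $\varepsilon_{it}\sim\mathcal N(0,v_t)$ are independent of each other and of the covariates. Defining the outcomes period by period produces a population that satisfies (1) and (2).

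Condition on all $\tau_i$, $g$, $\varepsilon$, the covariates, and the seed, which together determine the data. Then $\tau$ has mean $\lambda\bar\tau$ and variance $\lambda\omega^2/n$, where $\lambda=\gamma/(\gamma+\omega^2/n)$ and $\bar\tau=\tau+\bar u$ is the sample mean effect. The Bayes risk of any estimator $\tilde\tau$ is thus

$$
\frac{\lambda\omega^2}n+\mathbb E(\tilde\tau-\lambda\bar\tau)^2\ \ge\ \frac{\lambda\omega^2}n+\lambda^2\,\mathbb E\,\mathbb V(\tau\mid\text{data},u). \tag{A.4}
$$

Given $u$, the observations reduce to

$$
Y_{it}-\mu_t-s_{it}u_i/2=g(D_{i,<t})+s_{it}\tau/2+\varepsilon_{it}.
$$

By Assumption 3, the assignment rule contributes no factor involving $(\tau,g)$ to the likelihood. The posterior is therefore the usual normal one. Let $n_h$ count the respondents who reach $h$. Eliminating $g$, the posterior precision of $\tau$ is

$$
\frac1\gamma+\sum_t\sum_{|h|=t-1}\frac1{4v_t}\left\{n_h-\frac{(n_{h1}-n_{h0})^2}{n_h+v_t/\gamma}\right\}.
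$$

As $\gamma\to\infty$, this converges, uniformly over the finitely many assignments, to

$$
\frac n4\sum_t\frac{I_t}{v_t},\qquad I_t=\sum_{|h|=t-1,\ n_h>0}\frac{n_h}n\,4p_h(1-p_h),\qquad p_h=\frac{n_{h1}}{n_h}.
$$

Clearly $0\le I_t\le1$. Also, $4p(1-p)$ is at most the binary entropy of $p$ in bits. To see this, note that one minus the entropy is a power series in $(2p-1)^2$ with no constant term and positive coefficients summing to one.

By the chain rule, $\sum_tI_t$ is at most the entropy of the empirical distribution of sequences, which is at most $\log_2n$. Hence $\sum_tI_t/v_t\le\sum_{t\in A}1/v_t$. Letting $\gamma\to\infty$ in (A.4) gives (3). ∎

**Remark 1.** In the two-sequence design, $I_2=0$. The same argument gives the bound $(\omega^2+4v_1)/n$, which a balanced first period attains by itself.

### Appendix 1.4 Minimax rate for the distribution of effects

Let $\mathcal M$ contain the populations with $|\tau_i|\le1$ and

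$$
\mathbb E[\exp\{M_i(h)^2\}\mid\tau_i,\ \text{outcomes along }h]\le3\quad\text{for every }h.
$$

It includes every population with outcomes in $[0,1]$. Let $F$ be the law of $\tau_i$.

**Proposition 6 (The minimax rate).** *For all $n\ge3$ and $T\ge1$, the infimum over designs and estimators of $\sup_{\mathcal M}\mathbb E\,W_1(\hat F,F)$ lies between two positive universal multiples of (5). The same holds over the populations in $\mathcal M$ without carryover.*

*Proof.* Write $m=\log n$, and let $c,C$ denote positive universal constants. If $T\ge m$, the middle term of (5) has order $(Tm)^{-1/2}$. If $T<m$, it has order $\ell/m$, where $\ell=\log(em/T)\in(1,m]$.

**Lower bound.** We use populations without carryover. If two populations give data laws within total variation $1/2$, the minimax risk is at least $c$ times the distance between their effect distributions.

First take (A.3) with $\mathcal D=\{0,1\}^T$, $a=-1$, and step $2^{1-T}$. Then $|\tau_i|\le1$ and $|M_i(h)|\le1/2$. By Lemma 1, the even and odd populations give the same data law. Their effect supports are $2^{1-T}$ apart, which yields the last term of (5).

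For the other terms, let the midpoints be independent $\mathcal N(0,1/4)$ variables, one per period, independent of $\tau_i$. Bernoulli effects with success probabilities $1/2\pm c/\sqrt n$ give the first term, since these cannot be distinguished reliably even when every $\tau_i$ is observed.

Under any fixed sequence, the variables $2s_tY_t$ are independent $\mathcal N(\tau_i,1)$ given $\tau_i$. By Lemma 1, every design can be simulated from $T$ such observations per respondent. Their mean is sufficient.

Let $F$ and $F^*$ be the even and odd laws of $a(2|b|/k-1)$, with $k$ bits and $a\le1$. They share $k-1$ moments, and $W_1(F,F^*)\ge2a/k$. Let $\Delta_j$ be the difference in their $j$th moments. Expanding the densities of the respondent's mean in Hermite polynomials, as in Wu and Yang (2020), bounds their squared total variation distance by

$$
\frac14\sum_{j\ge k}\frac{T^j\Delta_j^2}{j!}\le\sum_{j\ge k}\left(\frac{ea^2T}k\right)^j. \tag{A.5}
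$$

If $T\ge m$, take $k=\lceil m\rceil$ and $a^2=e^{-9}m/T$, so that $ea^2T/k\le e^{-8}$. If $T<m$, take $k=\lceil16m/\ell\rceil$ and $a=e^{-2}$, so that $ea^2T/k\le e^{-2}\ell e^{-\ell}\le e^{-2-\ell/2}$.

In both cases (A.5) is at most $2n^{-8}$. The total variation distance for $n$ respondents is then at most $\sqrt2\,n^{-3}<1/2$, and $2a/k$ has the order of the middle term.

**Upper bound: reduction to moments.** We use Chebyshev moment matching, following Musco et al. (2025). Let $G_j(z)=\cos\{j\arccos(z/2)\}$. For distributions on $[-1,1]$,

$$
W_1(F,F^*)\le\frac Ck+C\Bigl\{\sum_{j=1}^kj^{-2}\Bigl(\int G_j\,d(F-F^*)\Bigr)^2\Bigr\}^{1/2}. \tag{A.6}
$$

Indeed, if $f$ is 1-Lipschitz, the cosine coefficients $a_j$ of $f(2\cos\theta)$ satisfy $\sum j^2a_j^2\le C$ by Parseval's identity. Convolution with a Jackson kernel of degree at most $k$ changes the function by at most $C/k$ and does not increase any $|a_j|$. Cauchy–Schwarz and Kantorovich duality give (A.6).

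Suppose each respondent supplies, for $j\le k$, an unbiased estimator of $\int G_j\,dF$ with $L^2$ norm at most $\beta_j$. Average these, and choose $\hat F$ on $[-1,1]$ to fit the averages by least squares with weights $j^{-2}$. The triangle inequality gives

$$
\mathbb E\,W_1(\hat F,F)\le\frac Ck+\frac C{\sqrt n}\Bigl(\sum_{j\le k}\beta_j^2/j^2\Bigr)^{1/2}. \tag{A.7}
$$

Assign treatments by independent fair coins. Let $\mathcal F_t$ be generated by $\tau_i$ and the respondent's data through period $t$. If a choice of $k$ below equals zero, then (5) is bounded away from zero and the claim is trivial.

**Upper bound when $T\ge m$.** Write $\psi_t=2s_tY_t=\tau_i+\zeta_t$. The variables $\zeta_t=2s_tM_i(D_{<t})$ are martingale differences with conditional variance at most 9.

Let $e_a$ be the elementary symmetric polynomial of degree $a$. The recursion

$$
e_a(\zeta_{\le t})=e_a(\zeta_{<t})+\zeta_te_{a-1}(\zeta_{<t})
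$$

shows that, given $\tau_i$ and for $a\ge1$, $e_a(\zeta)$ has mean zero and second moment at most $9^a\binom Ta$.

For $j\le T$, replace each power $z^a$ in $G_j$ by $e_a(\psi)/\binom Ta$. The resulting statistic equals

$$
\sum_{a=0}^j\frac{G_j^{(a)}(\tau_i)}{a!}\,\frac{e_a(\zeta)}{\binom Ta},
$$

so it is unbiased. For complex $z$ with $|z-\tau_i|\le r\le1/2$, we have $|G_j(z)|\le e^{Cjr}$. Cauchy's estimate with $r=a/(2j)$ gives $|G_j^{(a)}(\tau_i)|/a!\le(Cj/a)^a$. Since $\binom Ta\ge(T/a)^a$,

$$
\beta_j\le\sum_{a\ge0}\frac{(Cj/\sqrt T)^a}{\sqrt{a!}}\le C\exp(Cj^2/T).
$$

Take $k=\lfloor c\sqrt{Tm}\rfloor\le T$, with $c$ small enough that $\beta_j^2\le Cn^{1/4}$ for $j\le k$. Splitting the sum at $j=\sqrt T$ bounds the second term of (A.7) by

$$
Cn^{-1/2}+Cn^{-3/8}T^{-1/4}\le C\{n^{-1/2}+n^{-1/4}T^{-1/2}\}\le C\{n^{-1/2}+(Tm)^{-1/2}\}.
$$

**Upper bound when $T<m$.** Define

$$
A_j^1(y,z)=\sum_{a\le j/2}\binom jay^{j-a}(z-y)^a,\qquad
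A_j^0(y,z)=\sum_{a>j/2}\binom ja(y+z)^{j-a}(-y)^a.
$$

Both are homogeneous of degree $j$, have degree at most $j/2$ in $z$, and have absolute coefficients summing to at most $3^j$. If $u-v=z$, the binomial theorem gives $A_j^1(u,z)+A_j^0(v,z)=z^j$.

Set $H_0=1$. For $j\ge1$, define $H_j$, started in period $t$, as $2A_j^{D_t}(Y_t,z)$ with each $z^a$ replaced by $H_a$ started in period $t+1$. By induction, $H_j$ uses at most $q$ periods when $j<2^q$, and its average over the coins in those periods is $\tau_i^j$.

For each assignment, $H_j$ is homogeneous of degree $j$ in the outcomes. Its absolute coefficients sum to at most $36^j$, because $2\cdot3^j\cdot36^{j/2}\le36^j$. Hölder's inequality and the definition of $\mathcal M$ bound its conditional $L^2$ norm, given $\mathcal F_{t-1}$, by $(C\sqrt j)^j\le e^{Cqj}$.

Take $q=\min\{T,\lceil4\ell\rceil\}$ and form $\lfloor T/q\rfloor$ successive blocks of $q$ periods. Multiplying one such statistic from each block estimates $\tau_i^j$ without bias, with norm at most $e^{Cqj}$, for every

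$$
j\le k_0:=\lfloor T/q\rfloor(2^q-1).
$$

The absolute coefficients of $G_j$ sum to at most $2^j$, so $\beta_j\le e^{Cqj}$. Choose $k=\min\{k_0,\lfloor cm/q\rfloor\}$, with $c$ small enough that $\beta_j\le n^{1/4}$ for $j\le k$. Then (A.7) is at most $C(1/k_0+\ell/m)$.

If $q=T$, then $k_0\ge2^{T-1}$. Otherwise $q\ge4\ell>4$, and

$$
k_0\ge\frac{T2^q}{4q}\ge\frac{T2^{q/2}}4\ge\frac{Te^\ell}4\ge\frac m2.
$$

In either case the risk is at most a constant times (5). ∎

### Appendix 1.5 Identification under stability in expectation

Give each leaf of the tree rank zero. Give any other node the largest rank of its children, plus one if it has two children of equal rank. The rank $r$ of the root is the Horton–Strahler rank. For $\mathcal D=\{0,1\}^T$ it equals $T$.

**Proposition 7 (The rank gives the number of identified moments).** *Under (6), the first $r$ moments of $\tau_i$ are identified. Any two compactly supported distributions that share these moments are the effect distributions of two equivalent populations satisfying (6).*

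*Proof.* For $k$ at most the rank of $h$, we construct a sum $\Phi_{h,k}=\sum_d\varphi_d\{Y(d)\}$, over sequences extending $h$, whose mean given $\tau_i$ and the outcomes along $h$ is $\tau_i^k$. At a leaf, take $\Phi_{h,0}=1$. If a child has rank at least $k$, use that child's sum. Otherwise there are two children of rank $k-1$, and we take

$$
\Phi_{h,k}=Y(h,1)\,\Phi_{h1,k-1}-Y(h,0)\,\Phi_{h0,k-1}.
$$

Condition each term first on $\tau_i$ and the outcomes along its own branch, and then apply (6). The conditional mean is $\tau_i^k$, as required.

Conversely, let $\tau_i$ have any law on $[-a,a]$. At each history, select a child of largest rank, or either continuation if the history lies outside the tree. Set the outcome under that treatment to zero. Let the outcome under the other treatment take the values $\pm a$, with conditional mean $\tau_i$ if that treatment is 1 and $-\tau_i$ if it is 0. Make these outcomes independent across histories given $\tau_i$. Then (6) holds.

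Each step to an unselected child lowers the rank, and no step raises it. A sequence in $\mathcal D$ therefore takes at most $r$ such steps. Given $\tau_i$, the probability of each of its outcome vectors is a polynomial in $\tau_i$ of degree at most $r$. Its outcome law thus depends only on the first $r$ moments. ∎
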